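\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dr}{\partial_r}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[2]{\| #1 \|_{#2}}
\newcommand{\normh}[2]{| #1 |_{#2}}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global Well-Posedness of the Primitive Equations of Ocean Dynamics with the Unregularized Gent--McWilliams Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional primitive equations of the ocean with the Gent--McWilliams eddy parametrization are globally well-posed for large, stably stratified initial data. The isopycnal slopes are not smoothed, clipped or tapered, and the stratification is shown never to degenerate. We treat the rigid-lid model with one active tracer, with or without diapycnal diffusion. We also treat the free-surface model in which the viscosity acts only along isopycnal surfaces. The proofs regard the isopycnal thickness as the density of a two-dimensional compressible flow. They rely on De Giorgi's method and on a Bresch--Desjardins entropy inequality that holds on each isopycnal surface separately.
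\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The primitive equations with the Gent--McWilliams parametrization}

The subject of this paper is the following model of the large-scale ocean:
\begin{equation*}\tag{PE}\label{PE}
\begin{cases}
\dt v+v\cdot\nabla v+w\dz v+fv^\perp+\nabla p=\nu_1\Delta v+\nu_2\partial_{zz}v & \text{in } \Omega,\\
\dz p=B(\theta,z),\qquad \dv v+\dz w=0 & \text{in } \Omega,\\
\dt\theta+(v+v^*)\cdot\nabla\theta+(w+w^*)\dz\theta=K\partial_{zz}\theta & \text{in } \Omega.
\end{cases}
\end{equation*}
Here $\Omega=\T^2\times(0,1)$ with $\T^2=\mathbb R^2/\mathbb Z^2$. The operators $\nabla$, $\dv$ and $\Delta$ act in the \emph{horizontal} variable $x\in\T^2$ only. The unknowns are the velocity $(v,w)\in\mathbb R^2\times\mathbb R$, the pressure $p$ and the temperature $\theta$. The buoyancy is given by an equation of state $B\in C^1([0,1]^2)$. The eddy-induced velocity of Gent and McWilliams \cite{GM90} is
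\begin{equation}\label{bolus}
v^*=-\kappa\,\dz S,\qquad w^*=\kappa\dv S,\qquad S:=-\frac{\nabla\theta}{\dz\theta},
\end{equation}
where $S$ is the slope of the isopycnal surfaces $\{\theta=\text{const}\}$. The coefficients $\nu_1,\nu_2,\kappa>0$, $K\ge0$ and $f\in\mathbb R$ are constants. The boundary conditions are
\begin{equation}\label{bc}
(\dz v,w)|_{z=0,1}=(0,0),\qquad \theta|_{z=0}=0,\qquad\theta|_{z=1}=1.
\end{equation}

The velocity \eqref{bolus} represents the flattening of isopycnals by unresolved mesoscale eddies, and it is a standard component of ocean climate models. It is usually combined with Redi's diffusion along isopycnals \cite{Redi}. In the small-slope approximation, the Redi flux of $\theta$ is proportional to $\nabla\theta+S\dz\theta=0$. Thus \eqref{PE} is also the Gent--McWilliams--Redi model with one active tracer. It covers temperature and salinity with a linear equation of state as well: $\theta$ is then the buoyancy, and the remaining tracer is passive. In divergence form (see \cite{Griffies}) the last equation of \eqref{PE} reads
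\begin{equation}\label{skew}
\dt\theta+v\cdot\nabla\theta+w\dz\theta=\kappa\Delta\theta-\kappa\,\dz\Bigl(\frac{|\nabla\theta|^2}{\dz\theta}\Bigr)+K\partial_{zz}\theta .
\end{equation}
This equation is quasilinear, it is degenerate when $K=0$, and it loses its meaning where $\dz\theta=0$. A global theory must therefore show that the flow cannot destroy the stable stratification.

We also consider an ocean with a free surface and without any vertical dissipation. Label the isopycnals from the bottom to the surface by $r\in[0,1]$. Let $\varrho(r)>0$ be their density, a given smooth non-increasing function. The unknowns are the thickness $h(t,x,r)>0$ and the horizontal velocity $U(t,x,r)$. The isopycnal $r$ lies at the height $\int_0^rh\,dr'$, and $r=1$ is the free surface. The equations are
\begin{equation*}\tag{FS}\label{FS}
\begin{cases}
\dt h+\dv(hU)=\kappa\Delta h,\\
\dt U+(U-\kappa\nabla\log h)\cdot\nabla U+fU^\perp+\varrho^{-1}\nabla\psi=\nu h^{-1}\dv(h\nabla U),\\
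\psi(t,x,r)=g\int_0^1\min\{\varrho(r),\varrho(r')\}\,h(t,x,r')\,dr',
\end{cases}
\end{equation*}
with $\kappa,\nu,g>0$. Here $\psi$ is the Montgomery potential. The momentum is transported by the total velocity, as proposed in \cite{GM96}. The thickness-weighted viscosity is of the form used in isopycnal ocean models \cite{BleckSmith}.

The mathematical study of the primitive equations began with Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved global well-posedness for large data (see also \cite{Kobelkov,KZ}). Partial dissipation is treated in, e.g., \cite{CLT}, and thermal diffusion adapted to topography in \cite{WZ}. In all these works the diffusion is linear and acts in prescribed directions. Li and Liang \cite{LiLiang} studied a free surface near equilibrium.

Two works on the Gent--McWilliams parametrization are closest to ours. Korn and Titi \cite{KT} proved global well-posedness for the Gent--McWilliams--Redi model, with two tracers and a nonlinear equation of state, provided that the slopes are computed from a \emph{regularized} density. Bianchini and Duch\^ene \cite{BD24} kept the true slopes. They studied \eqref{FS} without viscosity or rotation, and obtained solutions and the hydrostatic limit on a \emph{finite} time interval. To our knowledge, large-data global well-posedness with the true slopes has remained open. We prove it here for both \eqref{PE} and \eqref{FS}.

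Our starting point is the work of Liu and Titi \cite{LT} on the compressible primitive equations. There the hydrostatic balance makes the density a function of the horizontal variables, so the vertical velocity drops out of the equation that determines it. Following Li and Xin \cite{LX}, they add a parabolic term to this equation. The Bresch--Desjardins entropy \cite{BD03} then controls the gradient of the density, and De Giorgi's method bounds the density from above and below. In \cite{LT} the parabolic term is an approximation device and is removed at the end. In the present problem the same structure is part of the model, with the thickness in place of the density.

To see this for \eqref{PE}, let $\eta$ be the height of the isopycnals:
\[
\theta(t,x,\eta(t,x,r))=r,\qquad h:=\dr\eta,\qquad\Psi(t,x,z):=\int_0^zv(t,x,z')\,dz'.
\]
We will see that \eqref{skew} is equivalent to
\begin{equation}\label{eta}
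\dt\eta+\dv\bigl(\Psi(t,x,\eta)\bigr)=\kappa\Delta\eta-K\dr(1/h).
\end{equation}
Put $U(t,x,r):=v(t,x,\eta(t,x,r))$. Differentiating \eqref{eta} in $r$ gives the thickness equation
\begin{equation}\label{thick}
\dt h+\dv(hU)=\kappa\Delta h+K\dr(h^{-2}\dr h),
\end{equation}
whose adiabatic form goes back to \cite{GM90}. The vertical velocity does not appear in it. The $L^2$ estimate for \eqref{eta} controls the horizontal pressure gradient \emph{before} anything is known about $\dz\theta$. The estimates of \cite{CT} then control $v$, and \eqref{thick} gives two-sided bounds for $h=1/\dz\theta$.

For \eqref{FS} the estimates of \cite{CT} are not available. Instead, we show that the total energy bounds the force on every isopycnal, uniformly in $r$. This allows a Bresch--Desjardins estimate on each isopycnal separately. The relation between that entropy and the eddy-induced velocity was noted in \cite{BD24}. For a single layer and $\kappa=\nu$, system \eqref{FS} is the effective-velocity form \cite{Jungel} of a Navier--Stokes--Korteweg system, whose global regularity was proved by Huang, Meng and Zhang \cite{HMZ}. We borrow from that work the idea of bounding the velocity by the square root of $\log(1/\min h)$.

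For \eqref{PE} we assume that, for some $c_0\in(0,1)$,
\begin{equation}\label{data}
\begin{gathered}
v_0\in V:=\Bigl\{v\in H^1(\Omega)^2:\ \dv\int_0^1v\,dz=0\Bigr\},\qquad\theta_0\in H^1(\Omega),\\
c_0\le\dz\theta_0\le c_0^{-1},\qquad\theta_0|_{z=0}=0,\qquad\theta_0|_{z=1}=1 .
\end{gathered}
\end{equation}
When $K=0$ we will also allow any $\theta_0:\Omega\to[0,1]$ that is non-decreasing in $z$.

The rest of the paper is arranged as follows. Section \ref{sec:prelim} fixes the notation and states the theorems. Section \ref{sec:iso} justifies the isopycnal formulation and proves a stability estimate. Section \ref{sec:apriori} contains the a priori estimates for \eqref{PE}, and section \ref{sec:exist} constructs its solutions. Section \ref{sec:free} treats \eqref{FS}.

\subsection{Preliminaries and the main theorems}\label{sec:prelim}

We write $\norm{\cdot}{X}$ for norms over $\Omega$ and $\normh{\cdot}{X}$ for norms over $\T^2$, and we abbreviate $\|\cdot\|=\norm{\cdot}{L^2}$. The vertical variable of $\Omega$ is $z$ or $r$, according to the function, and $D$ is the full spatial gradient. We set
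\[
\Omega_T=(0,T)\times\Omega,\qquad\overline v=\int_0^1v\,dz,\qquad\widetilde v=v-\overline v,\qquad[\phi]=\|\phi\|^{1/2}\norm{\phi}{H^1}^{1/2}.
\]
The H\"older and Minkowski inequalities and the two-dimensional Ladyzhenskaya inequality give
\begin{equation}\label{aniso}
\Bigl\|\phi_1\int_0^z\phi\Bigr\|\le C[\phi][\phi_1],\qquad
\int_\Omega\Bigl|\phi_1\phi_2\int_0^z\phi\Bigr|\le C\|\phi\|[\phi_1][\phi_2].
\end{equation}
Let $\E_T$ be the space of $v\in C([0,T];V)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$ with $\dz v|_{z=0,1}=0$. By the Sobolev and Agmon inequalities,
\begin{equation}\label{embed}
\E_T\subset L^{10}(\Omega_T)\cap L^4(0,T;L^\infty(\Omega)).
\end{equation}
For $v\in\E_T$ we always put $w=-\dv\Psi$, which vanishes at $z=0,1$. We will use the heat kernel bounds
\begin{equation}\label{heat}
\normh{\nabla^je^{t\Delta}\phi}{L^p}\le C_T\,t^{-\frac j2-\frac1q+\frac1p}\normh{\phi}{L^q},\qquad j=0,1,\quad 1\le q\le p\le\infty,\quad t\le T,
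\end{equation}
and three known lemmas.

\begin{lm}[De Giorgi; {\cite[Chapter II, Lemma B.1]{KS}}]\label{lm:DG}
Let $a\ge0$ be non-increasing on $[k_0,\infty)$. Suppose that $a(l)\le C_0(l-k)^{-\beta}a(k)^{1+\alpha}$ for all $l>k\ge k_0$, with $\alpha,\beta>0$. Then $a(k_0+L)=0$, where $L$ depends only on $C_0,\alpha,\beta$ and an upper bound for $a(k_0)$.
\end{lm}

\begin{lm}[Harnack; \cite{AS}]\label{lm:Harnack}
Let $h\ge0$ be a weak solution of $\dt h+\dv(hU)=\kappa\Delta h$ on $(0,T)\times\T^2$, with $U\in L^4(0,T;L^\infty)$. If $\tau\le t_1\le t_2-\tau$ and $t_2<T$, then $\sup_xh(t_1)\le C\inf_xh(t_2)$. The constant depends only on $\tau,T,\kappa$ and $\norm{U}{L^4(0,T;L^\infty)}$.
\end{lm}

\begin{lm}[Gr\"onwall]\label{lm:Gr}
Let $y\ge0$ be continuous on $[0,T')$, $T'\le T$, and let
\[
y(t)\le A+\int_0^t(t-s)^{-\alpha}G(s)y(s)\,ds,\qquad 0\le G\in L^q(0,T'),\quad\alpha+1/q<1.
\]
Then $y\le CA$, where $C$ depends only on $\alpha,q,T$ and $\norm{G}{L^q}$.
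\end{lm}
\begin{proof}
For large $m$, H\"older's inequality gives $y(t)^m\le CA^m+C\int_0^ty^m\,ds$.
\end{proof}

Let $\mathcal T$ be the set of $\varphi\in L^2(0,T;H^1(\Omega))$ that vanish at the top and the bottom and have a bounded vertical derivative.

\begin{df}[Strong solutions]\label{df:strong}
A pair $(v,\theta)$ is a strong solution of \eqref{PE}, \eqref{bc} on $[0,T]$ if the following hold.
\begin{itemize}
\item $v\in\E_T$ and $\theta\in H^1(\Omega_T)\cap L^\infty(0,T;H^1)$. The conditions \eqref{bc} hold, and $C^{-1}\le\dz\theta\le C$ for some $C$.
\item The first two lines of \eqref{PE} hold almost everywhere, for some $p\in L^2(0,T;H^1)$.
\item For all $\varphi\in\mathcal T$,
\begin{equation}\label{weak-theta}
\int_{\Omega_T}(\dt\theta+v\cdot\nabla\theta+w\dz\theta)\varphi+\kappa\nabla\theta\cdot\nabla\varphi+\Bigl(K\dz\theta-\kappa\frac{|\nabla\theta|^2}{\dz\theta}\Bigr)\dz\varphi=0 .
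\end{equation}
\end{itemize}
\end{df}

Non-decreasing profiles with values in $[0,1]$ are identified with their generalized inverses:
\begin{equation}\label{inverse}
\eta(x,r)=|\{z:\theta(x,z)<r\}|,\qquad\theta(x,z)=|\{r:\eta(x,r)<z\}|.
\end{equation}

\begin{df}[Isopycnal solutions]\label{df:iso}
We call $\eta\in C([0,T];L^2(\Omega))$ admissible if it takes values in $[0,1]$, is non-decreasing in $r$, and $\nabla\eta\in L^2(\Omega_T)$. If $K>0$, we require in addition that $h,1/h\in L^\infty(\Omega_T)$, $\eta|_{r=0}=0$ and $\eta|_{r=1}=1$.

An isopycnal solution is a pair $(v,\eta)$, with $v\in\E_T$ and $\eta$ admissible, such that \eqref{eta} holds in distributions and the first two lines of \eqref{PE} hold with $\theta$ given by \eqref{inverse}.
\end{df}

Our main results are the following.

\begin{thm}\label{thm:1}
Let $K\ge0$ and let $(v_0,\theta_0)$ satisfy \eqref{data}. For every $T>0$, problem \eqref{PE}, \eqref{bc} has a unique strong solution on $[0,T]$ with these data. In particular,
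\[
C_T^{-1}\le\dz\theta\le C_T\qquad\text{in }\Omega_T .
\]
Moreover, $\dt\eta,\ \Delta\eta,\ K\dr^2\eta\in L^2(\Omega_T)$. Any two strong solutions satisfy
\begin{equation}\label{lipschitz}
\sup_{0\le t\le T}\bigl(\|v_1-v_2\|+\|\eta_1-\eta_2\|\bigr)\le C\bigl(\|v_1-v_2\|+\|\eta_1-\eta_2\|\bigr)\big|_{t=0}.
\end{equation}
The constant in \eqref{lipschitz} and the bound for $\norm{v}{\E_T}$ depend only on $T$, the $H^1$ norms of the initial velocities, and $\nu_1,\nu_2,\kappa,f,B$.
\end{thm}

\begin{thm}\label{thm:2}
Let $K=0$ and $v_0\in V$, and let $\theta_0:\Omega\to[0,1]$ be measurable and non-decreasing in $z$. For every $T>0$ there is a unique isopycnal solution on $[0,T]$ with these data, and \eqref{lipschitz} holds in this class.

Suppose also that $m(r):=|\{\theta_0<r\}|$, $0<r<1$, extends to a bi-Lipschitz map of $[0,1]$ onto itself. Then $(v,\theta)$ is a strong solution on $[\tau,T]$ for every $\tau>0$.
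\end{thm}

Theorem \ref{thm:2} allows density jumps, mixed layers and isopycnals that initially meet the surface. For instance, its second part applies to $\theta_0=z\phi(x)$ whenever $\frac12\le\phi\le1$ and $|\{\phi=1\}|>0$.

\begin{thm}\label{thm:3}
Let $h_0,U_0\in C([0,1];W^{1,4}(\T^2))$ with $h_0>0$. Then \eqref{FS} has a unique global solution
\[
h,U\in C\bigl([0,\infty)\times[0,1];W^{1,4}(\T^2)\bigr),\qquad h>0,
\]
with these data. If the data are smooth on $\overline\Omega$, then the solution is smooth on $[0,\infty)\times\overline\Omega$.
\end{thm}

Thus the free surface and all isopycnals remain graphs and never touch each other. We do not treat two tracers coupled through a nonlinear equation of state, insulating boundaries when $K>0$, or \eqref{FS} with $\nu=0$.

\section{The isopycnal formulation}\label{sec:iso}

\begin{prop}\label{prop:equiv}
The strong solutions $(v,\theta)$ correspond, through \eqref{inverse}, exactly to the isopycnal solutions $(v,\eta)$ for which
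\begin{equation}\label{class}
\eta\in H^1(\Omega_T)\cap L^\infty(0,T;H^1),\quad h,1/h\in L^\infty(\Omega_T),\quad\eta|_{r=0}=0,\quad\eta|_{r=1}=1 .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta$ have the regularity in Definition \ref{df:strong}, and let $\varphi\in\mathcal T$. Put $\chi(t,x,r)=\varphi(t,x,\eta)$. At $z=\eta$ we have
\begin{equation}\label{chain}
(\dt\theta,\nabla\theta,\dz\theta)=h^{-1}(-\dt\eta,-\nabla\eta,1),\qquad\nabla\chi=\nabla\varphi+\dz\varphi\,\nabla\eta,\qquad\dr\chi=h\,\dz\varphi .
\end{equation}
These formulas are clear for smooth functions. In general, extend $\theta-z$ and $\varphi$ as odd $2$-periodic functions of $z$ and mollify them. This preserves the bounds on $\dz\theta$. The Jacobians of the changes of variables are therefore uniformly bounded from above and below, and compositions of $L^2$-convergent sequences converge in $L^2$. This proves \eqref{chain} and \eqref{class}. The roles of $\theta$ and $\eta$ are symmetric, so the converse holds too, and $\varphi\mapsto\chi$ is a bijection of $\mathcal T$.

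Put $W=w(t,x,\eta)$. Since $dz=h\,dr$, the left-hand side of \eqref{weak-theta} equals
\[
-\int_{\Omega_T}(\dt\eta+U\cdot\nabla\eta-W)\chi+\kappa\nabla\eta\cdot\nabla\chi-\frac Kh\,\dr\chi .
\]
Finally, $\dz\Psi=v$ and $\dv\Psi=-w$ give
\begin{equation}\label{flux}
\dv\bigl(\Psi(t,x,\eta)\bigr)=U\cdot\nabla\eta-W .
\end{equation}
Hence \eqref{weak-theta} is the weak form of \eqref{eta}.
\end{proof}

Next we express the pressure through $\eta$. Write $p=p_s(t,x)+\Pi$ with $\Pi=\int_0^zB(\theta,z')\,dz'$. The first two lines of \eqref{PE} become
\begin{equation}\label{mom}
\dt v+v\cdot\nabla v+w\dz v+fv^\perp+\nabla p_s=\nu_1\Delta v+\nu_2\partial_{zz}v-\nabla\Pi,\qquad\dv\overline v=0 .
\end{equation}
By \eqref{inverse}, $B(\theta,z)=B(0,z)+\int_0^1\partial_\theta B(r,z)\mathbf 1_{\{\eta(r)<z\}}\,dr$ almost everywhere. Therefore
\[
\Pi=\Pi[\eta]=\int_0^zB(0,z')\,dz'+\int_0^1\int_{\min\{\eta(t,x,r),z\}}^z\partial_\theta B(r,z')\,dz'\,dr .
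\]
The inner integral is a Lipschitz function of $\eta$. For admissible heights we thus obtain
\begin{equation}\label{Pi}
|\Pi[\eta]|\le C,\qquad\|\nabla\Pi[\eta]\|\le C\|\nabla\eta\|,\qquad\|\Pi[\eta_1]-\Pi[\eta_2]\|\le C\|\eta_1-\eta_2\| ,
\end{equation}
where $C$ depends only on $B$. No bound on $h$ is involved.

\begin{prop}[Stability]\label{prop:stab}
Let $v_1,v_2\in\E_T$, and let $\delta$ denote the difference of the quantities with indices $1$ and $2$.
\begin{itemize}
\item[(i)] If $\eta_i$ is admissible and solves \eqref{eta} with the velocity $v_i$, then
\begin{equation}\label{stab-eta}
\frac d{dt}\|\delta\eta\|^2+\kappa\|\nabla\delta\eta\|^2+2K\int_\Omega\frac{|\delta h|^2}{h_1h_2}\le\frac2\kappa\Bigl(\norm{v_1}{L^\infty}^2\|\delta\eta\|^2+\|\delta v\|^2\Bigr).
\end{equation}
The last term on the left is absent if $K=0$.
\item[(ii)] If $v_i$ solves \eqref{mom} with $\Pi=\Pi_i$, then
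\begin{equation}\label{stab-v}
\frac d{dt}\|\delta v\|^2+c\|D\delta v\|^2\le C\bigl(1+[Dv_1]^4\bigr)\|\delta v\|^2+C\|\delta\Pi\|^2 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $Y=\{\chi\in L^2(\Omega):\nabla\chi\in L^2(\Omega)\}$ if $K=0$, and $Y=H^1_0(\Omega)$ if $K>0$. Then $\delta\eta\in L^2(0,T;Y)$ and $\dt\delta\eta\in L^2(0,T;Y^*)$, so we may test with $\delta\eta$:
\[
\frac12\frac d{dt}\|\delta\eta\|^2+\kappa\|\nabla\delta\eta\|^2+K\int_\Omega\frac{|\delta h|^2}{h_1h_2}=\int_\Omega\bigl(\Psi_1(\eta_1)-\Psi_2(\eta_2)\bigr)\cdot\nabla\delta\eta .
\]
The pointwise bound
\begin{equation}\label{Psi-lip}
|\Psi_1(\eta_1)-\Psi_2(\eta_2)|\le\norm{v_1}{L^\infty}|\delta\eta|+\int_0^1|\delta v|\,dz
\end{equation}
and Young's inequality give \eqref{stab-eta}.

(ii) Test the difference of the equations with $\delta v$. The terms containing $p_s$, $f$ and the transport by $(v_2,w_2)$ vanish. The term containing $\Pi$ is at most $C\|\delta\Pi\|\|\nabla\delta v\|$. By \eqref{aniso} and the Sobolev inequality,
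\[
\int_\Omega|\delta v|^2|\nabla v_1|+|\delta w||\dz v_1||\delta v|\le C\norm{\delta v}{H^1}[Dv_1][\delta v].
\]
Young's inequality gives \eqref{stab-v}.
\end{proof}

The coefficients $\norm{v_1}{L^\infty}^2$ and $[Dv_1]^4$ are integrable in time, with bounds depending only on $T$ and $\norm{v_1}{\E_T}$. The state of rest $(v_1,\eta_1)=(0,r)$ solves \eqref{eta}. Comparing with it in \eqref{stab-eta} yields
\begin{equation}\label{slope}
\kappa\int_0^T\|\nabla\eta\|^2\,dt\le1+\frac2\kappa\int_0^T\|v\|^2\,dt
\end{equation}
for every admissible solution of \eqref{eta}.

\section{The global a priori estimates}\label{sec:apriori}

We estimate the isopycnals for a given velocity, and then the velocity for a given pressure. The result for the isopycnals is the following.

\begin{prop}\label{prop:eta}
Let $v\in\E_T$ be smooth. Let $\eta$ be a smooth solution of \eqref{eta} on $[0,T']$, $T'\le T$, with $h>0$, $\eta|_{r=0}=0$, $\eta|_{r=1}=1$ and $c_0\le h|_{t=0}\le c_0^{-1}$. Then
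\begin{gather}
C_*^{-1}\le h\le C_*,\label{UL}\\
\sup_t\|\nabla\eta\|^2+\int_0^{T'}\bigl(\|\dt\eta\|^2+\|\Delta\eta\|^2+K^2\|\dr h\|^2\bigr)dt\le C .\label{reg-eta}
\end{gather}
Here $C_*$ depends only on $c_0,T,\kappa,K$ and $\norm{v}{\E_T}$. The constant $C$ depends in addition on $\|\nabla\eta(0)\|$.

If $K=0$, then for $\tau\le t\le T'$ and every $r$,
\begin{equation}\label{restrat}
C_\tau^{-1}\int_{\T^2}h(0,x',r)\,dx'\le h(t,x,r)\le C_\tau\int_{\T^2}h(0,x',r)\,dx' ,
\end{equation}
where $C_\tau$ depends only on $\tau,T,\kappa$ and $\norm{v}{\E_T}$.
\end{prop}

The proof occupies sections \ref{sec:UL} and \ref{sec:reg-eta}.

\subsection{The upper and lower bounds of the thickness}\label{sec:UL}

Put $G(t)=\norm{v(t)}{L^\infty}$. Then $|U|\le G$, and $G\in L^4(0,T)$ by \eqref{embed}.

\subsubsection*{The case $K=0$}
Fix $r$. Duhamel's formula for \eqref{thick} and \eqref{heat} give
\[
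\normh{h(t)}{L^\infty}\le c_0^{-1}+C\int_0^t(t-s)^{-1/2}G\,\normh{h}{L^\infty}\,ds .
\]
Lemma \ref{lm:Gr} yields the upper bound. The function $y=-\log h$ satisfies
\begin{equation}\label{CH}
\dt y-\kappa\Delta y=\dv U-U\cdot\nabla y-\kappa|\nabla y|^2\le\dv U+\frac{|U|^2}{4\kappa}.
\end{equation}
Since the heat kernel is positive,
\[
y(t,x)\le|\log c_0|+C\int_0^t(t-s)^{-1/2}G\,ds+\frac1{4\kappa}\int_0^tG^2\,ds\le C .
\]
This proves \eqref{UL}.

To prove \eqref{restrat}, continue $h$ beyond $T'$ as a solution of the heat equation, with $U=0$. The mean of $h(t,\cdot,r)$ is constant in time and lies between the infimum and the supremum. Lemma \ref{lm:Harnack}, applied to the pairs of times $(t-\tau/2,t)$ and $(t,t+\tau/2)$, gives the two inequalities.

\subsubsection*{The case $K>0$}
Evaluating \eqref{eta} at $r=0,1$ and using \eqref{flux}, we find $\dr h|_{r=0,1}=0$. Let $\beta$ be convex with a locally Lipschitz derivative. Multiply \eqref{thick} by $\beta'(h)$. Integration by parts and Young's inequality give
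\begin{equation}\label{convex}
\frac d{dt}\int_\Omega\beta(h)+\int_\Omega\beta''(h)\Bigl(\frac\kappa2|\nabla h|^2+\frac{K}{h^2}|\dr h|^2\Bigr)\le\frac1{2\kappa}\int_\Omega\beta''(h)h^2|U|^2 .
\end{equation}
Take $\beta=h^q$ with $q\notin[0,1]$. The right-hand side is then at most $C_qG^2\int_\Omega h^q$. Hence
\begin{equation}\label{powers}
\sup_t\int_\Omega h^q\le C_q\qquad\text{for every }q\in\mathbb R .
\end{equation}

Now let $y$ be either $\log h$ or $-\log h$, and let $k\ge k_0:=|\log c_0|$. Choose the $C^1$ function $\beta$ that vanishes for $y\le k$ and satisfies $\beta''=h^{-2}e^{2y}$ for $y>k$. For $y>k$, in the two cases respectively,
\[
\beta=\tfrac12(e^y-e^k)^2,\qquad\frac{d\beta}{dy}=\tfrac13e^{2k}\bigl(e^{2(y-k)}-e^{-(y-k)}\bigr)\ge y-k .
\]
Thus $\beta\ge\frac12(y-k)_+^2$ in both cases, and $\beta(h)=0$ at $t=0$. On the set $A_k:=\{y>k\}\subset\Omega_{T'}$ we have
\[
\beta''|\nabla h|^2\ge|\nabla y|^2,\qquad\beta''h^{-2}|\dr h|^2\ge|\dr y|^2 .
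\]
Consequently, \eqref{convex} and the embedding $L^\infty(0,T';L^2)\cap L^2(0,T';H^1)\subset L^{10/3}(\Omega_{T'})$ imply
\begin{align*}
\norm{(y-k)_+}{L^{10/3}(\Omega_{T'})}^2&\le C\int_{A_k}e^{2y}|U|^2\\
&\le C\Bigl(\int_{\Omega_{T'}}h|U|^{10}\Bigr)^{1/5}\norm{e^{2y}h^{-1/5}}{L^{10}(\Omega_{T'})}|A_k|^{7/10}.
\end{align*}
Since $dz=h\,dr$, the integral of $h|U|^{10}$ equals that of $|v|^{10}$, which is bounded by \eqref{embed}. The second factor is bounded by \eqref{powers}. For $l>k$ we obtain $(l-k)^2|A_l|^{3/5}\le C|A_k|^{7/10}$, that is,
\[
|A_l|\le C(l-k)^{-10/3}|A_k|^{7/6}.
\]
Lemma \ref{lm:DG} shows that $y\le C$. This proves \eqref{UL}.

\subsection{The global-in-time regularity estimates: for $\eta$}\label{sec:reg-eta}

By \eqref{flux}, equation \eqref{eta} reads
\begin{equation}\label{eta-R}
\dt\eta-\kappa\Delta\eta+K\dr(1/h)=R:=W-U\cdot\nabla\eta .
\end{equation}
Since $|W|\le\int_0^1|\dv v|\,dz$, we have $\|R\|\le C\norm{v}{H^1}+G\|\nabla\eta\|$. Both $\Delta\eta$ and $\dt\eta$ vanish at $r=0,1$. Testing \eqref{eta-R} with $-\Delta\eta$ and with $\dt\eta$ gives
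\begin{gather*}
\frac d{dt}\|\nabla\eta\|^2+\kappa\|\Delta\eta\|^2+2K\|\nabla\log h\|^2\le\kappa^{-1}\|R\|^2,\\
\frac d{dt}\Bigl(\kappa\|\nabla\eta\|^2-2K\int_\Omega\log h\Bigr)+\|\dt\eta\|^2\le\|R\|^2 .
\end{gather*}
The first inequality and Gr\"onwall's lemma bound $\nabla\eta$ in $L^\infty(0,T';L^2)$, and hence $R$ and $\Delta\eta$ in $L^2(\Omega_{T'})$. The second inequality and \eqref{UL} bound $\dt\eta$. The bound for $K\dr h$ follows from \eqref{eta-R} and \eqref{UL}. This completes the proof of Proposition \ref{prop:eta}.

\subsection{The global-in-time regularity estimates: for $v$}

The next statement is the theorem of Cao and Titi \cite{CT}, for a force that is only square integrable. We include the argument because the dependence of the constants matters.

\begin{prop}\label{prop:v}
Let $v_0\in V$, $\Pi\in L^\infty(\Omega_T)$ and $\nabla\Pi\in L^2(\Omega_T)$. Then \eqref{mom} has a unique solution $v\in\E_T$ with $v(0)=v_0$, and
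\begin{gather}
\sup_t\|v\|^2+\int_0^T\|Dv\|^2\,dt\le C\bigl(\|v_0\|^2+T\norm{\Pi}{L^\infty(\Omega_T)}^2\bigr),\label{v-energy}\\
\norm{v}{\E_T}\le C\bigl(T,\norm{v_0}{H^1},\norm{\Pi}{L^\infty(\Omega_T)},\norm{\nabla\Pi}{L^2(\Omega_T)}\bigr).\label{v-strong}
\end{gather}
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{stab-v}. By \eqref{aniso},
\[
\|v_1\cdot\nabla v_2+w_1\dz v_2\|^2\le C\prod_{i=1,2}\norm{v_i}{H^1}\norm{v_i}{H^2}.
\]
For the solution $v_L$ of the linear problem, $\int_0^\tau\norm{v_L}{H^1}^2\norm{v_L}{H^2}^2\,dt\to0$ as $\tau\to0$. The contraction principle for $v-v_L$ therefore gives a local solution (cf.\ \cite{GMR}). It can be continued as long as its $\E$-norm stays bounded, so it suffices to prove the estimates. Testing \eqref{mom} with $v$ and integrating the term $\nabla\Pi\cdot v$ by parts gives \eqref{v-energy}. Put $F=-\nabla\Pi$.

\emph{Step 1: the $L^4$ estimate.} The vertical mean and the fluctuation satisfy
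\begin{gather*}
\dt\overline v+\overline v\cdot\nabla\overline v+f\overline v^\perp+\nabla p_s-\nu_1\Delta\overline v=\overline F-\dv\overline{\widetilde v\otimes\widetilde v},\\
\dt\widetilde v+v\cdot\nabla\widetilde v+w\dz\widetilde v+f\widetilde v^\perp-\nu_1\Delta\widetilde v-\nu_2\partial_{zz}\widetilde v=\widetilde F-\widetilde v\cdot\nabla\overline v+\dv\overline{\widetilde v\otimes\widetilde v}.
\end{gather*}
Test the second equation with $|\widetilde v|^2\widetilde v$. Set
\[
Y=\norm{\widetilde v}{L^4}^4,\qquad Z=\int_\Omega|\widetilde v|^2|D\widetilde v|^2,\qquad a=\bigl(\overline{|\widetilde v|^2}\bigr)^{1/2}.
\]
Note that $\norm{|\widetilde v|^2}{H^1}^2\le C(Y+Z)$. In two dimensions, $\normh{a}{L^6}^3\le C\normh{a}{L^4}^2\normh{a}{H^1}\le CY^{1/2}\norm{v}{H^1}$. The three terms on the right are bounded as follows:
\begin{align*}
\int_\Omega|\widetilde F||\widetilde v|^3&\le C\|F\|\,Y^{3/8}(Y+Z)^{3/8},\\
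\int_\Omega|\nabla\overline v||\widetilde v|^4&\le\normh{\nabla\overline v}{L^2}\int_0^1\normh{\,|\widetilde v|^2}{L^4}^2\,dz\le C\norm{v}{H^1}Y^{1/2}(Y+Z)^{1/2},\\
\int_\Omega a^2|\widetilde v|^2|\nabla\widetilde v|&\le\normh{a}{L^6}^3Z^{1/2}\le C\norm{v}{H^1}Y^{1/2}Z^{1/2}.
\end{align*}
Hence $Y'+cZ\le C(1+\norm{v}{H^1}^2+\|F\|^2)(1+Y)$. By \eqref{v-energy}, $Y$ is bounded and $Z$ is integrable in time.

The equation for $\overline v$ is now the two-dimensional Navier--Stokes system with a force in $L^2((0,T)\times\T^2)$. Testing it with $-\Delta\overline v$ bounds $\overline v$ in $L^\infty(0,T;H^1)$. Thus $\sup_t\norm{v}{L^4}\le C$.

\emph{Step 2: the vertical derivative.} Test \eqref{mom} with $-\partial_{zz}v$. The nonlinear terms reduce to $\int_\Omega(\dz v\cdot\nabla v-\dv v\,\dz v)\cdot\dz v$. After a horizontal integration by parts, this is at most
\[
C\int_\Omega|v||\dz v||\nabla\dz v|\le C\norm{v}{L^4}\|\dz v\|^{1/4}\|D\dz v\|^{7/4}.
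\]
Therefore $\frac d{dt}\|\dz v\|^2+c\|D\dz v\|^2\le C\|\dz v\|^2+C\|F\|^2$. In particular, $\int_0^T[\dz v]^4\,dt\le C$.

\emph{Step 3: the horizontal derivatives.} Test \eqref{mom} with $-\Delta v$. We have
\[
\|v\cdot\nabla v\|\le C\norm{v}{L^4}\|\nabla v\|^{1/4}\norm{\nabla v}{H^1}^{3/4},\qquad\|w\dz v\|\le C[\nabla v][\dz v].
\]
It follows that
\[
\frac d{dt}\|\nabla v\|^2+c\|D\nabla v\|^2\le C\bigl(1+[\dz v]^4\bigr)\|\nabla v\|^2+C\|F\|^2 .
\]
Gr\"onwall's lemma bounds $v$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. The equation then bounds $\dt v$ and $\nabla p_s$ in $L^2(\Omega_T)$.
\end{proof}

\section{The existence and uniqueness of solutions}\label{sec:exist}

\subsection{The isopycnals for a given velocity}

\begin{prop}\label{prop:map}
Let $v\in\E_T$, and let $\eta_0$ be the inverse of a function $\theta_0$ as in \eqref{data}. Then \eqref{eta} has a unique admissible solution with $\eta(0)=\eta_0$. It satisfies \eqref{class}, \eqref{UL} and \eqref{reg-eta}. If $K=0$, it also satisfies \eqref{restrat} almost everywhere.
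\end{prop}

\begin{proof}
Uniqueness follows from \eqref{stab-eta}. Extend $v$ as an even $2$-periodic function of $z$, and $\eta_0-r$ as an odd $2$-periodic function of $r$. Then $w$ is odd and $2$-periodic. Assume first that these extensions are smooth.

If $K=0$, then \eqref{eta-R} is the semilinear equation
\[
\dt\eta-\kappa\Delta\eta+v(t,x,\eta)\cdot\nabla\eta=w(t,x,\eta)\qquad\text{on }\T^2,
\]
with smooth bounded coefficients and with $r$ as a parameter of the initial datum. It has a unique global smooth solution \cite[Chapter V]{LSU}, which depends smoothly on $r$. The constants $0$ and $1$ are solutions, so the boundary values are preserved. The maximum principle for \eqref{thick} gives $h>0$.

If $K>0$, let $C_*\ge c_0^{-1}$ be the constant in \eqref{UL}. Choose $b\in C^\infty(\mathbb R)$ such that $b'$ lies between two positive constants and $b(h)=-1/h$ on $[1/(2C_*),2C_*]$. Replace $-K\dr(1/h)$ by $K\dr b(h)$ in \eqref{eta}. For $\eta-r$ we obtain a uniformly parabolic equation in divergence form on $\T^2\times(\mathbb R/2\mathbb Z)$, whose lower-order terms grow linearly in the gradient. By \cite[Chapter V]{LSU} it has a unique global smooth solution. By uniqueness, $\eta-r$ is odd in $r$, so it vanishes at $r=0,1$. As long as $1/(2C_*)<h<2C_*$, the function $\eta$ solves \eqref{eta}, and then \eqref{UL} holds. By continuity this is the case on all of $[0,T]$.

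In general, approximate $v$ in $\E_T$ and $\eta_0$ in $H^1$ by mollification. This preserves the symmetries, the constraint $\dv\overline v=0$ and the bounds on $\dr\eta_0$. The corresponding solutions $\eta_j$ obey Proposition \ref{prop:eta} uniformly in $j$. By \eqref{stab-eta}, $\eta_j$ converges in $C([0,T];L^2)$, and $\nabla\eta_j$ and $Kh_j$ converge in $L^2(\Omega_T)$. By \eqref{Psi-lip}, the fluxes converge in $L^2(\Omega_T)$. The limit solves \eqref{eta} and inherits the estimates.
\end{proof}

\subsection{The iteration: proof of Theorem \ref{thm:1}}

Put $v^0=0$. Given $v^n\in\E_T$, let $\eta^n$ be the solution from Proposition \ref{prop:map}. Let $v^{n+1}$ be the solution from Proposition \ref{prop:v} with $\Pi=\Pi[\eta^n]$. The following bounds are uniform in $n$, each being a consequence of the preceding one.
\begin{enumerate}
\item $v^n$ is bounded in $L^\infty(0,T;L^2)$, by \eqref{v-energy} and $|\Pi|\le C$.
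\item $\nabla\eta^n$ and $\nabla\Pi[\eta^n]$ are bounded in $L^2(\Omega_T)$, by \eqref{slope} and \eqref{Pi}.
\item $v^n$ is bounded in $\E_T$, by \eqref{v-strong}.
\item $\eta^n$ satisfies \eqref{UL} and \eqref{reg-eta}.
\end{enumerate}
The first three bounds do not depend on $\theta_0$ or $K$.

Proposition \ref{prop:stab}, \eqref{Pi} and Gr\"onwall's lemma now give, for $n\ge1$ and $t\le T$,
\begin{align*}
\|(\eta^n-\eta^{n-1})(t)\|^2&\le C\int_0^t\|v^n-v^{n-1}\|^2\,ds,\\
\|(v^{n+1}-v^n)(t)\|^2&\le C\int_0^t\|\eta^n-\eta^{n-1}\|^2\,ds .
\end{align*}
Hence $\sup_t\|v^{n+1}-v^n\|^2\le C(CT)^{2n}/(2n)!$, and $(v^n,\eta^n)$ converges in $C([0,T];L^2)$. By the dissipative terms in \eqref{stab-eta} and \eqref{stab-v}, the sequences $Dv^n$, $\nabla\eta^n$ and $Kh^n$ converge in $L^2(\Omega_T)$. Together with \eqref{Pi} and \eqref{Psi-lip}, this lets us pass to the limit in \eqref{eta} and \eqref{mom}. The limit is an isopycnal solution that satisfies \eqref{class}, \eqref{UL} and \eqref{reg-eta}. By Proposition \ref{prop:equiv} it is a strong solution.

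The bounds 1--3 hold for every isopycnal solution, by the same argument. Adding \eqref{stab-eta} and \eqref{stab-v} and using \eqref{Pi} therefore proves \eqref{lipschitz} for any two isopycnal solutions. In particular, isopycnal solutions are unique, and so are strong solutions. \qed

\subsection{Rough stratifications: proof of Theorem \ref{thm:2}}

Uniqueness and \eqref{lipschitz} have just been proved. Let $\eta_0$ be the generalized inverse of $\theta_0$. Extend $\eta_0-r$ as an odd $2$-periodic function; the extended $\eta_0$ is non-decreasing on $\mathbb R$. With an even mollifier $\omega_j$ in $(x,r)$, put
\[
\eta_{0,j}=(1-1/j)\,\omega_j*\eta_0+r/j .
\]
These functions are smooth, their inverses satisfy \eqref{data} with constants depending on $j$, and $\eta_{0,j}\to\eta_0$ in $L^2$. Let $(v_j,\eta_j)$ be the solutions from Theorem \ref{thm:1}. The velocities are bounded in $\E_T$ uniformly in $j$. By \eqref{lipschitz} and Proposition \ref{prop:stab}, $(v_j,\eta_j)$ converges in $C([0,T];L^2)$, and $(Dv_j,\nabla\eta_j)$ converges in $L^2(\Omega_T)$. Since $K=0$, this is enough for the limit $(v,\eta)$ to be an isopycnal solution.

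For the second part, note that $m(r)=\int_{\T^2}\eta_0\,dx$. If $c_1\le m'\le c_1^{-1}$, then also $c_1\le\int_{\T^2}\dr\eta_{0,j}\,dx\le c_1^{-1}$. By \eqref{restrat},
\[
c_1C_\tau^{-1}\le\dr\eta_j\le c_1^{-1}C_\tau\qquad\text{for }\tau\le t\le T,
\]
uniformly in $j$. These bounds and the boundary values pass to the limit. Also $\nabla\eta(t_0)\in L^2(\Omega)$ for almost every $t_0>0$. At such a time the solution satisfies \eqref{data}, with some $c_0$. By uniqueness it coincides on $[t_0,T]$ with the strong solution of Theorem \ref{thm:1}. \qed

\section{The free-surface problem}\label{sec:free}

Put $\ell=\log h$ and $F=-\varrho^{-1}\nabla\psi$. System \eqref{FS} becomes
\begin{equation}\label{semilinear}
\begin{cases}
\dt\ell-\kappa\Delta\ell=\kappa|\nabla\ell|^2-U\cdot\nabla\ell-\dv U,\\
\dt U-\nu\Delta U=\bigl((\kappa+\nu)\nabla\ell-U\bigr)\cdot\nabla U-fU^\perp+F .
\end{cases}
\end{equation}
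Let $X=C([0,1];W^{1,4}(\T^2))$. The right-hand side of \eqref{semilinear} is Lipschitz on bounded sets, as a map from $X^3$ to $C([0,1];L^2(\T^2))^3$. By \eqref{heat}, the heat semigroup maps $L^2$ to $W^{1,4}$ with the integrable norm $Ct^{-3/4}$. The contraction principle gives a unique maximal solution in $C([0,T^*);X^3)$. If $T^*<\infty$, its $X$-norm is unbounded.

By iterating Duhamel's formula, we see that the solution belongs to $C([0,1];H^s(\T^2))$ for every $s$ at positive times. After shifting the initial time, we may assume that this is true at $t=0$. Global existence then follows from the next statement.

\begin{prop}\label{prop:FS}
For every $T<\infty$, the norms $\norm{\ell(t)}{X}$ and $\norm{U(t)}{X}$ are bounded on $[0,\min\{T,T^*\})$.
\end{prop}

The proof is given in sections \ref{sec:energy}--\ref{sec:FSreg}. All time integrals are over this interval. The constants depend on $T$, the data and the coefficients, but \emph{not on $r$}. From section \ref{sec:BD} on, $r$ is fixed and $\int$ denotes the integral over $\T^2$.

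\subsection{The basic energy bound}\label{sec:energy}

For each $r$, the mass $\int_{\T^2}h\,dx$ is conserved. For $p\ge2$, multiply the momentum equation by $h|U|^{p-2}U$ and use the thickness equation. This gives
\begin{equation}\label{moment}
\frac1p\frac d{dt}\int_{\T^2}h|U|^p+\nu\int_{\T^2}h\nabla U:\nabla(|U|^{p-2}U)=\int_{\T^2}h|U|^{p-2}U\cdot F .
\end{equation}
The second term is non-negative. For a function $\phi$ of $r$, define
\[
Q[\phi]=\int_0^1\!\!\int_0^1\min\{\varrho(r),\varrho(r')\}\phi(r)\cdot\phi(r')\,dr\,dr'=\int_0^\infty\Bigl|\int_0^1\mathbf 1_{\{\varrho>s\}}\phi\,dr\Bigr|^2ds .
\]
Take $p=2$ in \eqref{moment}, multiply by $\varrho$ and integrate in $r$. Since $\int_\Omega hU\cdot\nabla\psi=\int_\Omega\psi(\dt h-\kappa\Delta h)$, we obtain
\[
\frac12\frac d{dt}\Bigl(\int_\Omega\varrho h|U|^2+g\int_{\T^2}Q[h]\Bigr)+\nu\int_\Omega\varrho h|\nabla U|^2+\kappa g\int_{\T^2}Q[\nabla h]=0 .
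\]
On the other hand,
\[
\nabla\psi(r)=g\int_0^{\varrho(r)}\int_0^1\mathbf 1_{\{\varrho(r')>s\}}\nabla h(r')\,dr'\,ds ,
\]
so $|\nabla\psi(r)|^2\le g^2\varrho(r)Q[\nabla h]$ by the Cauchy--Schwarz inequality. Hence the force is controlled on all isopycnals at once:
\begin{equation}\label{Gamma}
\Gamma(t):=\sup_r\normh{F(t,\cdot,r)}{L^2}\quad\text{satisfies}\quad\norm{\Gamma}{L^2_t}\le C .
\end{equation}

\subsection{The Bresch--Desjardins entropy estimate}\label{sec:BD}

The thickness is transported by $J=U-\kappa\nabla\ell$, that is, $\dt h+\dv(hJ)=0$. Differentiating $\dt\ell+J\cdot\nabla\ell+\dv J=0$ gives
\[
h(\dt+J\cdot\nabla)\partial_i\ell=-\sum_j\partial_j(h\,\partial_iJ_j).
\]
Multiply by $\partial_i\ell$, sum over $i$ and integrate. With $\mathcal D=\int h|\nabla^2\ell|^2$, we find
\[
\frac12\frac d{dt}\int h|\nabla\ell|^2+\kappa\mathcal D=\int h\nabla U:\nabla^2\ell\le\frac\kappa2\mathcal D+\frac1{2\kappa}\int h|\nabla U|^2 .
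\]
Multiply this by $\kappa\nu$ and add \eqref{moment} with $p=2$. For $\mathcal Y=\frac12\int h(|U|^2+\kappa\nu|\nabla\ell|^2)$ the result is
\begin{equation}\label{BD}
\mathcal Y'+\frac\nu2\int h|\nabla U|^2+\frac{\kappa^2\nu}2\mathcal D\le\normh{\sqrt h}{L^\infty}\sqrt{2\mathcal Y}\;\Gamma .
\end{equation}
Next we use a standard computation (cf.\ \cite{Jungel}):
\[
\int h|\nabla\ell|^4=-\int h\dv(|\nabla\ell|^2\nabla\ell)\le4\int h|\nabla\ell|^2|\nabla^2\ell| .
\]
It gives $\int h|\nabla\ell|^4\le16\mathcal D$. We also have
\[
\nabla^2\sqrt h=\sqrt h\bigl(\tfrac12\nabla^2\ell+\tfrac14\nabla\ell\otimes\nabla\ell\bigr),\qquad\nabla^2h=h(\nabla^2\ell+\nabla\ell\otimes\nabla\ell).
\]
Together with the conservation of mass, these imply
\begin{equation}\label{H2}
\normh{\sqrt h}{L^\infty}^2\le C\normh{\sqrt h}{H^2}^2\le C(1+\mathcal D),\qquad\normh{\nabla^2h}{L^2}^2\le C\normh{h}{L^\infty}\mathcal D .
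\end{equation}
The right-hand side of \eqref{BD} is thus at most $\frac14\kappa^2\nu(1+\mathcal D)+C\Gamma^2\mathcal Y$. By \eqref{Gamma} and Gr\"onwall's lemma,
\begin{equation}\label{BD-bound}
\sup_t\Bigl(\int h|U|^2+\normh{\sqrt h}{H^1}^2\Bigr)+\norm{\mathcal D}{L^1_t}+\norm{\sqrt h}{L^2_tH^2_x}^2\le C .
\end{equation}
In particular, $\sup_t\normh{h}{L^q}\le C_q$ for every $q<\infty$.

\subsection{The Mellet--Vasseur type estimate and the upper bound of the thickness}

We now estimate the weighted moments $N_p=(\int h|U|^p)^{1/p}$, in the spirit of \cite{MV}. By \eqref{moment} and H\"older's inequality,
\begin{equation}\label{Np}
N_p(t)\le N_p(0)+\int_0^t\Bigl(\int h|F|^p\Bigr)^{1/p}ds,\qquad N_p(0)\le C .
\end{equation}
The definition of $\psi$ and Minkowski's inequality give
\begin{equation}\label{Fq}
\normh{F}{L^q}\le C\int_0^1\normh{\nabla h(r')}{L^q}\,dr' ,
\end{equation}
with $C$ independent of $q$. Now
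\[
\normh{\nabla h}{L^{16}}\le2\normh{\sqrt h}{L^{32}}\normh{\nabla\sqrt h}{L^{32}}\le C\normh{\sqrt h}{H^2}.
\]
Since \eqref{BD-bound} is uniform in $r$, the force $F$ is bounded in $L^2_tL^{16}_x$. As $(\int h|F|^8)^{1/8}\le\normh{h}{L^2}^{1/8}\normh{F}{L^{16}}$, we conclude from \eqref{Np} that $N_8\le C$. Therefore $\normh{hU}{L^4}\le\normh{h}{L^7}^{7/8}N_8\le C$. Duhamel's formula and \eqref{heat} give
\begin{equation}\label{FS-upper}
\normh{h(t)}{L^\infty}\le C+C\int_0^t(t-s)^{-3/4}\normh{hU}{L^4}\,ds\le C .
\end{equation}

By \eqref{H2}, $h$ is now bounded in $L^2_tH^2_x$, uniformly in $r$. In two dimensions, $\normh{\phi}{L^p}\le C\sqrt p\,\normh{\phi}{H^1}$ for all $p\ge2$. We apply this with $\phi=\nabla h$ in \eqref{Fq} and return to \eqref{Np}. The result is
\begin{equation}\label{gauss}
\sup_tN_p\le C\sqrt p\qquad\text{for all }p\ge2,
\end{equation}
with $C$ independent of $p$.

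\subsection{The lower bound of the thickness}

Let $L(t)=\max\{4,\max_x(-\ell(t,x))\}$, so that $h\ge e^{-L}$. At each time, choose $p=L(t)$ in \eqref{gauss}. Since $\T^2$ has measure one,
\[
\normh{U}{L^4}\le\normh{U}{L^p}\le e^{L/p}N_p\le C\sqrt L .
\]
The function $y=-\ell$ satisfies \eqref{CH}. By the positivity of the heat kernel and \eqref{heat},
\begin{align*}
L(t)&\le C+C\int_0^t\Bigl((t-s)^{-3/4}\normh{U}{L^4}+(t-s)^{-1/2}\normh{U}{L^4}^2\Bigr)ds\\
&\le C+C\int_0^t(t-s)^{-3/4}L(s)\,ds .
\end{align*}
This inequality is linear in $L$, so Lemma \ref{lm:Gr} applies. Together with \eqref{FS-upper} and \eqref{gauss}, it gives
\begin{equation}\label{FS-UL}
C^{-1}\le h\le C,\qquad\sup_t\normh{U}{L^8}\le C .
\end{equation}

\subsection{The global-in-time regularity estimates}\label{sec:FSreg}

By \eqref{FS-UL}, $hU$ is bounded in $L^8_{t,x}$. Maximal $L^8$ regularity for $\dt h-\kappa\Delta h=-\dv(hU)$ bounds $\nabla h$ in $L^8_{t,x}$, uniformly in $r$. Hence $F$ and the drift $\mathfrak b=(\kappa+\nu)\nabla\ell-U$ are bounded in $L^8_{t,x}$. Duhamel's formula for the second equation of \eqref{semilinear} gives
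\[
\normh{\nabla U(t)}{L^4}\le C+C\int_0^t(t-s)^{-1/2}\bigl(\normh{U}{L^4}+\normh{F}{L^4}\bigr)ds+C\int_0^t(t-s)^{-5/8}\normh{\mathfrak b}{L^8}\normh{\nabla U}{L^4}\,ds .
\]
The first integral is bounded. Lemma \ref{lm:Gr}, with $\alpha=5/8$ and $q=8$, yields $\normh{\nabla U}{L^4}\le C$. Finally,
\[
\normh{\nabla h(t)}{L^4}\le C+C\int_0^t(t-s)^{-1/2}\bigl(\normh{\nabla h}{L^8}\normh{U}{L^8}+\normh{\nabla U}{L^4}\bigr)ds\le C .
\]
With \eqref{FS-UL}, this proves Proposition \ref{prop:FS}. Hence $T^*=\infty$.

It remains to consider smooth data. For every $s$, the solution is then a continuous function of $r$ with values in $C([0,T];H^s(\T^2))$. Suppose that it is of class $C^k$ in $r$. Then
\[
\psi=g\varrho(r)\int_0^rh\,dr'+g\int_r^1\varrho h\,dr'
\]
is of class $C^{k+1}$ in $r$, and so is $F$. For given $F$, system \eqref{semilinear} is a polynomial parabolic system on $\T^2$ with the parameter $r$. The linearization of its Duhamel formulation is an invertible Volterra equation. By the implicit function theorem, $(\ell,U)$ is of class $C^{k+1}$ in $r$. Induction gives smoothness in $r$, and the equations give smoothness in $t$. This completes the proof of Theorem \ref{thm:3}. \qed

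\end{document}
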